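\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}

\title{A pointwise comparison principle for geodesics\\ in weighted Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:} Curves of measures on $\R^d$ minimizing kinetic energy plus a power of the density are considered; they describe weighted Wasserstein geodesics and first order mean field games. In every dimension, the density is shown to lie below the self-similar solution of the same mass, evaluated at the distance from the Minkowski interpolation of the convex hulls of the initial and final supports. The bound is optimal at every point and every time, and gives finite speed of propagation with the exact speed. The same principle is proved for the porous medium equation.
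\sloppy

\section{Introduction}

Let $W_2(\R^d)$ be the space of probability measures with finite second moment, with the quadratic Wasserstein distance $W_2$ (we refer to \cite{AGS}). We fix $q>1$, write $\theta=q-1$ and $\sigma=1+d\theta$, and set
$$U(\mu)=\frac1q\int u^q\,dx\quad\mbox{if }\mu=u\,dx,\qquad U(\mu)=+\infty\quad\mbox{otherwise.}$$
The weighted lengths $\int U(\mu_t)^\gamma|\mu'|(t)\,dt$, with $\gamma>0$ and $|\mu'|$ the metric derivative, come from \cite{BBS}. Ambrosio and Santambrogio \cite{AS} proved that their geodesics solve a compressible Euler system with negative pressure, and pointed out the link with the additive action
\begin{equation}\label{action}
\A(\mu)=\frac12\int_0^T|\mu'|^2(t)\,dt+\int_{(0,T)}U(\mu_t)\,d\kappa(t)
\end{equation}
for $\kappa=dt$. In that case the optimality conditions form the mean field planning system
\begin{equation}\label{mfg}
-\partial_t\phi+\tfrac12|\nabla\phi|^2=u^\theta,\qquad \partial_tu-\nabla\cdot(u\nabla\phi)=0,
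\end{equation}
with $u$ prescribed at $t=0$ and $t=T$, see \cite{OPS}. We allow $\kappa$ to be any finite positive measure on $(0,T)$ with full support. This will cover all the exponents $\gamma$, and games with a terminal cost as well.

Explicit solutions with a parabolic profile were found in \cite{AS} for $q=2$ (see \cite{CMP} for all $q$ when $d=1$). In general they read $u_t(x)=\B_{R(t)}(|x-y_t|)$, where $y_t$ is affine in $t$,
$$\B_R(s)=R^{-d}\left(\frac{\rho_*^2-s^2/R^2}{2}\right)_+^{1/\theta},$$
and $\rho_*=\rho_*(d,q)$ is chosen so that the mass is $1$. The solution joining two Dirac masses corresponds to
\begin{equation}\label{radius}
R''=-R^{-\sigma}\kappa\quad\mbox{and}\quad R>0\quad\mbox{in }(0,T),\qquad R(0)=R(T)=0.
\end{equation}
For instance, $R(t)=\sqrt{2t(T-t)/T}$ if $\kappa=dt$ and $q=1+2/d$.

One would like to use these solutions to control all the others. The obstacle is that \eqref{mfg} comes with no evident comparison principle for densities. Interior $L^\infty$ bounds are known from \cite{LS} and \cite{Por}. The propagation of the support was described as largely open by Cardaliaguet, Munoz and Porretta \cite{CMP}, who proved finite speed of propagation for $d=1$ and data supported in an interval, with a power behaviour at its ends. The subsequent papers \cite{Mun1}, \cite{CMP2}, \cite{Mun2} are one-dimensional too.

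We prove that the self-similar solutions dominate every minimizer, in every dimension. Suppose that $\mu_0$ and $\mu_T$ are concentrated on closed convex sets $K_0$ and $K_T$, and put $K_t=(1-t/T)K_0+(t/T)K_T$. If $\mu_t=u_t\,dx$ minimizes \eqref{action} with finite action, then (Theorem \ref{main})
\begin{equation}\label{bound}
u_t(x)\le \B_{R(t)}\big(\dist(x,K_t)\big)\qquad\mbox{for all $t\in(0,T)$ and a.e. $x$.}
\end{equation}
No regularity of the data is required. The right hand side is exactly the upper envelope of the solutions joining a Dirac mass in $K_0$ to a Dirac mass in $K_T$, and it cannot be lowered at any point (Theorem \ref{sharp}). In particular
$$\spt\mu_t\subset\{x:\dist(x,K_t)\le\rho_*R(t)\},\qquad \|u_t\|_\infty\le\B_{R(t)}(0).$$
For a linear equation with a positive kernel, a bound like \eqref{bound} would follow by superposition. Here it says that no nonlinear interaction can bring more density to a point than a single source placed at the nearest admissible position.

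The proof also applies to the porous medium equation $\partial_tu=\Delta u^q$. A solution starting in a convex set $K$ lies below the Barenblatt solution \emph{of the same mass} evaluated at $\dist(x,K)$ (Theorem \ref{pme}). This function is in general not a supersolution, since inside $K$ it is constant in space and decreasing in time. Two special cases are classical: the bound on the maximum, by symmetrization (see \cite{Vaz}), and the bound on the support for $d=1$, by shifting comparison \cite{Vaz83}. Sharp bounds on the support for the Hele-Shaw flow, formally $q=\infty$, are due to Sakai \cite{Sak}. For \eqref{action} with $d=1$, $q=3$ and $\kappa=dt$, the minimizers are free convolutions with a semicircle law \cite{Gui}, and bounds of this kind can be read from Biane's formulas \cite{Bia}. Apart from these cases, the pointwise principle appears to be new for both problems.

The idea is to compare not the densities but the moments
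$$\int e^{\lambda x_1}u^{1+j\theta}\,dx,\qquad \lambda\ge0,\quad j=0,1,2,\dots$$
in self-similar variables. Each of them is displacement convex \cite{McC}. A sharp weighted inequality links the moment of order $j$ to those of order $j\pm1$, with the signs needed for a maximum principle in the variables $(t,j,\lambda)$. The only boundary datum of this maximum principle is the mass, at $j=\lambda=0$. Letting $j$ and $\lambda$ go to infinity together gives \eqref{bound}.

Several ingredients are borrowed. Time discretization and the iteration of displacement convex functionals were used for this problem by Lavenant and Santambrogio \cite{LS}; see also \cite{GS}. Exponential weights are Davies' device for heat kernel bounds \cite{Dav}. For $\lambda=0$, Lemma \ref{GN} is a form of the Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault \cite{DD}. Its proof follows the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, which was adapted to homogeneous weights in \cite{Ngu}, \cite{BDK}.

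Section 2 proves the comparison in discrete time, where it is already exact. Section 3 passes to the limit and gives the applications. Only the quadratic Wasserstein distance is treated.

\section{Comparison in Discrete Time}

\subsection{Exponential moments}

\begin{defi}
A probability density $u$ on $\R^d$ is \emph{regular} if $p=u^\theta$ is Lipschitz and compactly supported. A \emph{monotone map} is the gradient $S$ of a convex Lipschitz function on $\R^d$. We denote by $\nabla S$ its a.e.\ derivative in the sense of Alexandrov, and by $\dive S$ the trace of $\nabla S$.
\end{defi}

We recall three facts. Two compactly supported densities $f_0,f_1$ of equal mass are related by a monotone map, $S_\sharp f_0=f_1$ (Brenier's theorem). For any such map $f_0=f_1(S)\det\nabla S$ holds $f_0$-a.e.\ \cite[Theorem 4.4]{McC}; since $\log s\le s-1$, this gives
\begin{equation}\label{MA}
\dive S-d\ge\log\det\nabla S=\log\frac{f_0}{f_1(S)}\qquad f_0\mbox{-a.e.}
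\end{equation}
Finally, the distributional divergence of a monotone map dominates the pointwise one, so that
\begin{equation}\label{ibp}
\int\nabla f\cdot S\,dx\le-\int f\dive S\,dx
\end{equation}
for all Lipschitz, compactly supported $f\ge0$.

For $j\in\N=\{0,1,\dots\}$ and $\lambda\ge0$ we write $b=j+1/\theta$ and $E=e^{\lambda x_1}$, and define
$$F_j(u,\lambda)=\int Eu^{1+j\theta}\,dx=\int Ep^{\,b}\,dx .$$
A prime on a moment denotes the derivative in $\lambda$. If $u$ is regular we put $f=Ep^{\,b}$ and
\begin{equation}\label{grad}
\g=(1+j\theta)\,u\,\nabla(Ep^j)=j\theta\,\nabla f+\lambda f\,\mathbf e_1,
\end{equation}
where the term with $\nabla f$ is absent if $j=0$. For $j\ge1$ the function $f$ is Lipschitz. The field $\g$ is bounded and vanishes a.e.\ on $\{u=0\}$.

\begin{lem}\label{tangent}
Let $u$ be regular and let $S$ be a monotone map.

(i) If $S_1\le0$ $u$-a.e., then $\int\g\cdot S\,dx\le0$.

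(ii) If $S_\sharp u$ has a density $w$, then $\int\g\cdot(S-x)\,dx\le F_j(w,\lambda)-F_j(u,\lambda)$.
\end{lem}

\begin{proof}
By \eqref{ibp} and \eqref{grad},
$$\int\g\cdot S\le\int f\,(\lambda S_1-j\theta\dive S),\qquad \int\g\cdot x=\int f\,(\lambda x_1-j\theta d).$$
As $\dive S\ge0$, we get (i). For (ii), we use \eqref{MA} and $e^s\ge1+s$:
\begin{align*}
F_j(w,\lambda)&=\int e^{\lambda S_1}w(S)^{j\theta}u
=\int f\exp\big(\lambda(S_1-x_1)-j\theta\log\det\nabla S\big)\\
&\ge\int f\,\big(1+\lambda(S_1-x_1)-j\theta(\dive S-d)\big)
\ge F_j(u,\lambda)+\int\g\cdot(S-x).\qedhere
\end{align*}
\end{proof}

The moments will be compared with those of the paraboloids $p_\rho=\frac12(\rho^2-|x|^2)_+$, namely
$$G_j(\rho,\lambda)=\int Ep_\rho^{\,b}\,dx,\qquad\rho>0.$$
Note that $G_0(\rho_*,0)=1$. Since $\nabla p_\rho=-x$ on $\{p_\rho>0\}$, an integration by parts gives
\begin{equation}\label{G1}
0\le\frac{\lambda}{b+1}\,G_{j+1}=G_j'\le\rho\,G_j .
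\end{equation}
The scaling $G_j(\rho,\lambda)=\rho^{d+2b}G_j(1,\rho\lambda)$ yields $\rho\,\partial_\rho G_j=(d+2b)G_j+\lambda G_j'$, whence
\begin{equation}\label{G2}
d+2b\le\rho\,\partial_\rho\log G_j\le d+2b+\rho\lambda .
\end{equation}

The quantity to be estimated is
$$D_j(u,\lambda)=\frac1{1+j\theta}\int\g\cdot(\nabla p+x)\,dx .$$
Expanding the first expression in \eqref{grad}, and integrating $Ep^{\,b}\partial_1p$ by parts, we find
\begin{equation}\label{D}
D_j=jI_j+\lambda\Big(F_j'-\frac{\lambda}{b+1}F_{j+1}\Big),
\qquad I_j=\int Ep^{\,b-1}\nabla p\cdot(\nabla p+x)\,dx,
\end{equation}
where again the first term is absent if $j=0$.

\begin{lem}\label{GN}
Let $u$ be regular, $j\ge1$, $\lambda\ge0$ and $\rho>0$. If $z:=F_{j-1}(u,\lambda)/G_{j-1}(\rho,\lambda)\le1$, then
$$b\,I_j\ge(d+2b-2)\,(F_j-zG_j)+\lambda\,(F_j'-zG_j').$$
\end{lem}

\begin{proof}
Put $a=b-1>0$. The densities $Ep^a$ and $zEp_\rho^a$ have the same mass. Let $S$ be a monotone map sending the first to the second. By \eqref{MA}, $z\le1$ and $\log s\ge1-1/s$, we have a.e.\ on $\{p>0\}$
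$$\dive S-d\ge\lambda(x_1-S_1)+a\log\frac{p}{p_\rho(S)}\ge\lambda(x_1-S_1)+a-a\,\frac{p_\rho(S)}{p}.$$
Now $bEp^a\nabla p=\nabla f-\lambda f\mathbf e_1$ and $\int Ep^a\,p_\rho(S)=zG_j$. Hence \eqref{ibp} gives
$$-b\int Ep^a\nabla p\cdot S\ge\int f\,(\dive S+\lambda S_1)\ge(d+a)F_j+\lambda F_j'-azG_j .$$
Two more integrations by parts give
$$b\int Ep^a\nabla p\cdot x=-(dF_j+\lambda F_j'),\qquad
b\int Ep^a|S|^2=zb\int Ep_\rho^a|x|^2=z(dG_j+\lambda G_j').$$
Inserting $|\nabla p|^2\ge-2\nabla p\cdot S-|S|^2$ in the definition of $I_j$, we obtain
$$bI_j\ge2(d+a)F_j+2\lambda F_j'-2azG_j-z(dG_j+\lambda G_j')-(dF_j+\lambda F_j'),$$
which is the statement.
\end{proof}

\subsection{A maximum principle for the moments}

\begin{lem}\label{maxp}
Let $\mathcal U$ be a finite family of regular densities. Assume that, for all $j\in\N$ and $\lambda\ge0$, every maximizer $u$ of $F_j(\cdot,\lambda)$ in $\mathcal U$ satisfies $D_j(u,\lambda)\le0$. Then every $u\in\mathcal U$ satisfies
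\begin{equation}\label{mom}
F_j(u,\lambda)\le G_j(\rho_*,\lambda)\qquad\mbox{for all }j\in\N,\ \lambda\ge0,
\end{equation}
and $u(x)\le\B_1\big((x_1)_+\big)$ for all $x\in\R^d$.
\end{lem}

\begin{proof}
By \eqref{G2}, the equation $G_j(\rho,\lambda)=F_j(u,\lambda)$ has a unique solution $\rho=\rho_j(u,\lambda)$, which is smooth in $\lambda$. All the densities have mass $1$, so $\rho_0(u,0)=\rho_*$. There is $\bar\rho$ such that $u^\theta\le p_{\bar\rho}$ for all $u\in\mathcal U$, and then $\rho_j(u,\lambda)\le\bar\rho$ for all $u,j,\lambda$.

Fix $\delta>0$. For $\ve\in(0,1)$ the function
$$\log\rho_j(u,\lambda)-\delta\lambda-\ve j$$
attains its maximum over $\mathcal U\times\N\times[0,\infty)$ at some point $(u,j,\lambda)$, and
\begin{equation}\label{loc}
\delta\lambda+\ve j\le\Lambda:=\log(\bar\rho/\rho_*).
\end{equation}
We claim that $j=\lambda=0$ when $\ve$ is small enough. Put $\rho=\rho_j(u,\lambda)$, and evaluate all the $F$'s at $(u,\lambda)$ and all the $G$'s at $(\rho,\lambda)$. Then $F_j=G_j$. Moreover $u$ maximizes $F_j(\cdot,\lambda)$, so $D_j\le0$. If $j\ge1$, maximality gives $\rho_{j-1}(u,\lambda)\le e^{-\ve}\rho$, so Lemma \ref{GN} applies with $z<1$.

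If $\lambda=0$ and $j\ge1$, that lemma gives $D_j=jI_j>0$, a contradiction.

Suppose next that $\lambda>0$. Then $\partial_\lambda\log\rho_j=\delta$. Differentiating the equation which defines $\rho_j$, and using \eqref{G2}, we get
\begin{equation}\label{gain}
F_j'-G_j'=\delta\rho\,\partial_\rho G_j\ge\delta(d+2b)G_j .
\end{equation}
Since $G_j'\ge0$, Lemma \ref{GN} shows that the term $jI_j$ in \eqref{D} is nonnegative. Maximality also gives $\rho_{j+1}(u,\lambda)\le e^\ve\rho$. By \eqref{G2} and \eqref{loc},
$$F_{j+1}\le e^\eta G_{j+1},\qquad \eta=\ve\,\big(d+2b+2+3\bar\rho\Lambda/\delta\big).$$
As $\ve j\le\Lambda$, the number $\eta$ is bounded independently of $\ve$. Hence $e^\eta-1\le C\ve(d+2b)$, with $C$ depending only on $d,\theta,\bar\rho,\delta$. From \eqref{D}, \eqref{G1} and \eqref{gain} we deduce
$$\frac{D_j}{\lambda}\ge F_j'-e^\eta G_j'=(F_j'-G_j')-(e^\eta-1)G_j'\ge(\delta-C\bar\rho\,\ve)(d+2b)G_j .$$
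This is positive for small $\ve$, again a contradiction. The claim is proved.

It follows that $\log\rho_j(u,\lambda)\le\log\rho_*+\delta\lambda+\ve j$ for all $u,j,\lambda$. We let $\ve\to0$ and then $\delta\to0$ to get \eqref{mom}.

Now take $\lambda=j\xi$ in \eqref{mom}, with $\xi\ge0$, extract the $j$-th root and let $j\to\infty$. Writing $P(s)=\frac12(\rho_*^2-s^2)$, and using the continuity of $p$, we obtain
$$e^{\xi x_1}p(x)\le\max_{|s|\le\rho_*}e^{\xi s}P(s)\qquad\mbox{for all }x .$$
Given $s_0\in[0,\rho_*)$, choose $\xi=s_0/P(s_0)$. The maximum is then attained at $s_0$, because $\log P$ is concave. Thus $p(x)\le e^{\xi(s_0-x_1)}P(s_0)$. We conclude by taking $s_0=(x_1)_+$ if $x_1<\rho_*$, and by letting $s_0\uparrow\rho_*$ if $x_1\ge\rho_*$.
\end{proof}

\subsection{Chains of measures}

\begin{defi}
Let $c_i^->0$ and $c_i^+\ge0$ for $1\le i\le n$. Compactly supported probability measures $\mu_0,\dots,\mu_{n+1}$ form a \emph{chain} if, for $1\le i\le n$, the measure $\mu_i$ has a regular density $u_i$ and
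\begin{equation}\label{EL}
\nabla u_i^\theta=\sum_\pm c_i^\pm\,(S_i^\pm-x)\qquad\mu_i\mbox{-a.e.},
\end{equation}
where $S_i^\pm$ is a monotone map sending $\mu_i$ to $\mu_{i\pm1}$. Here and below, terms with zero coefficient are omitted.
\end{defi}

We write $h_K(\xi)=\sup_{y\in K}\xi\cdot y$ for the support function of a set $K$.

\begin{teo}\label{discrete}
Let $(\mu_i)$ be a chain, with $\mu_0$ and $\mu_{n+1}$ concentrated on closed convex sets $K$ and $K'$. Let $R_i>0$ and $s_i\in[0,1]$ satisfy
$$\sum_\pm c_i^\pm(R_i-R_{i\pm1})=R_i^{-\sigma},\qquad\sum_\pm c_i^\pm(s_i-s_{i\pm1})=0\qquad(1\le i\le n),$$
where $R_0=R_{n+1}=0$, $s_0=0$ and $s_{n+1}=1$. Put $K^i=(1-s_i)K+s_iK'$. Then, for $1\le i\le n$, $x,\xi\in\R^d$ and $j\in\N$,
$$u_i(x)\le\B_{R_i}\big(\dist(x,K^i)\big),\qquad
\int e^{\xi\cdot y}u_i^{1+j\theta}\,dy\le e^{h_{K^i}(\xi)}\int e^{\xi\cdot y}\B_{R_i}(|y|)^{1+j\theta}\,dy .$$
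\end{teo}

\begin{proof}
Shrinking $K$ and $K'$ to the convex hulls of the supports, we may assume that they are compact. Fix a unit vector, which after a rotation we call $\mathbf e_1$. Translate each $\mu_i$ by $-h_i\mathbf e_1$, where
$$h_i=h_{K^i}(\mathbf e_1)=(1-s_i)h_K(\mathbf e_1)+s_ih_{K'}(\mathbf e_1).$$
Equation \eqref{EL} is preserved, since $\sum_\pm c_i^\pm(h_i-h_{i\pm1})=0$. The two end measures are now concentrated on $\{x_1\le0\}$.

Consider the rescaled densities $\tilde u_i(y)=R_i^du_i(R_iy)$, $1\le i\le n$. They satisfy $\nabla\tilde u_i^\theta(y)=R_i^\sigma\,\nabla u_i^\theta(R_iy)$. So \eqref{EL} and the equation for $R_i$ give, $\tilde u_i$-a.e.,
\begin{equation}\label{resc}
R_i^{-\sigma}\big(\nabla\tilde u_i^\theta(y)+y\big)=\sum_\pm c_i^\pm V^\pm(y),\qquad V^\pm(y)=S_i^\pm(R_iy)-R_{i\pm1}\,y .
\end{equation}
Suppose that $\tilde u_i$ maximizes $F_j(\cdot,\lambda)$ in $\{\tilde u_1,\dots,\tilde u_n\}$, and let $\g$ be the corresponding field \eqref{grad}. If $1\le i\pm1\le n$, then $V^\pm=R_{i\pm1}(S-y)$, with $S$ a monotone map sending $\tilde u_i$ to $\tilde u_{i\pm1}$. In this case $\int\g\cdot V^\pm\le0$ by Lemma \ref{tangent}(ii). If $i\pm1\in\{0,n+1\}$, then $V^\pm$ is itself a monotone map, with $V_1^\pm\le0$ $\tilde u_i$-a.e. In this case $\int\g\cdot V^\pm\le0$ by Lemma \ref{tangent}(i). By \eqref{resc} we conclude that $D_j(\tilde u_i,\lambda)\le0$.

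Lemma \ref{maxp} therefore applies. In the original variables it gives the integral inequality for $\xi=\lambda\mathbf e_1/R_i$, together with $u_i(x)\le\B_{R_i}((x_1-h_i)_+)$. The direction was arbitrary, and $\dist(x,K^i)=\max_{|\mathbf e|=1}(\mathbf e\cdot x-h_{K^i}(\mathbf e))_+$.
\end{proof}

Chains arise as minimizers of
\begin{equation}\label{J}
J(\mu_1,\dots,\mu_n)=\sum_{i=0}^n\frac{w_i}2W_2^2(\mu_i,\mu_{i+1})+\sum_{i=1}^nk_iU(\mu_i),
\end{equation}
where $k_1,\dots,k_n>0$, $w_0,\dots,w_{n-1}>0$ and $w_n\ge0$. We call \emph{truncation} of a measure its normalized restriction to a large ball. Truncations of $\mu\in W_2(\R^d)$ converge to $\mu$ in $W_2$, and their energies $U$ converge to $U(\mu)$.

\begin{lem}\label{chain}
If $\mu_0$ and $\mu_{n+1}$ are compactly supported, then $J$ has a unique minimizer in $W_2(\R^d)^n$. It forms a chain with $c_i^-=w_{i-1}/k_i$ and $c_i^+=w_i/k_i$.
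\end{lem}

\begin{proof}
We first minimize among measures on the ball $\Omega=\{|x|\le L\}$, with $L$ so large that $\Omega$ contains the supports of the data. A minimizer exists by compactness. It is unique because $W_2^2$ is jointly convex and $U$ is strictly convex under linear interpolation.

Fix $i$ and drop it from $c_i^\pm$. The measure $\mu_i$ minimizes $U+\sum_\pm\frac{c^\pm}2W_2^2(\cdot,\mu_{i\pm1})$. By Kantorovich duality,
$$\tfrac12W_2^2(\mu,\nu)=\max\Big\{\int\zeta\,d\mu+\int\chi\,d\nu\ :\ \zeta(x)+\chi(y)\le\tfrac12|x-y|^2\Big\}.$$
Here $\zeta,\chi$ may be restricted to $2L$-Lipschitz functions on $\Omega$ bounded by $4L^2$, so that the pairs form a compact convex set. The minimax theorem provides pairs $(\zeta^\pm,\chi^\pm)$, optimal for $(\mu_i,\mu_{i\pm1})$, such that $\mu_i$ minimizes $U(\mu)+\int\sum_\pm c^\pm\zeta^\pm\,d\mu$. This remains true if $\zeta^\pm$ is replaced by
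$$\min_{y\in\Omega}\big(\tfrac12|x-y|^2-\chi^\pm(y)\big)=:\tfrac12|x|^2-\varphi^\pm(x),$$
which is not smaller and coincides with it $\mu_i$-a.e. The maps $S^\pm=\nabla\varphi^\pm$ are monotone, take values in $\Omega$, and send $\mu_i$ to $\mu_{i\pm1}$. The last minimization problem is solved explicitly: with $c=c^-+c^+$ and a suitable constant $C_0$,
\begin{equation}\label{explicit}
u_i^\theta=\Big(C_0+\sum_\pm c^\pm\varphi^\pm-\frac c2|x|^2\Big)_+\qquad\mbox{in }\Omega .
\end{equation}
So $u_i^\theta$ is Lipschitz in $\Omega$ and \eqref{EL} holds.

We now bound the supports independently of $L$. Let $x$ be a point where $u_i>0$ and $\varphi^\pm$ are differentiable. Put $\bar x=c^{-1}\sum_\pm c^\pm S^\pm(x)\in\Omega$ and $r=|x-\bar x|\le2L$. By \eqref{explicit} and the convexity of $\varphi^\pm$,
$$u_i^\theta(y)\ge\frac c2\big(r^2-|y-\bar x|^2\big)\qquad\mbox{for }y\in\Omega .$$
The ball $\bar x+\frac r{4L}(\Omega-\bar x)$ has radius $r/4$ and lies in $\Omega\cap\{|y-\bar x|\le r/2\}$, where $u_i^\theta\ge3cr^2/8$. As $u_i$ has mass $1$, $r$ is bounded independently of $L$. The numbers $\ell_i=\max\{|x|:x\in\spt\mu_i\}$ therefore satisfy
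$$w_{i-1}(\ell_i-\ell_{i-1})\le w_i(\ell_{i+1}-\ell_i)+C\qquad(1\le i\le n),$$
with $C$ independent of $L$. If the largest of $\ell_0,\dots,\ell_{n+1}$ is $\ell_m$ with $1\le m\le n$, summing these inequalities gives $w_{i-1}(\ell_i-\ell_{i-1})\le nC$ for $1\le i\le m$. Hence $\ell_m\le\ell_0+nC\sum_{i<n}w_i^{-1}$.

So, for large $L$, the supports lie in a fixed ball in the interior of $\Omega$. The densities are then regular and, by uniqueness, independent of $L$. They minimize $J$ among all compactly supported measures, and by truncation in $W_2(\R^d)^n$.
\end{proof}

\section{Self-similar bounds}

\subsection{Minimizers of the action}

The integral $\int_0^T|\mu'|^2dt$ is the supremum over partitions of $\sum_i W_2^2(\mu_{t_i},\mu_{t_{i+1}})/(t_{i+1}-t_i)$. It is thus convex under linear interpolation, and lower semicontinuous under narrow convergence at each time. Sequences of curves with bounded kinetic energy and $W_2$-bounded initial points are compact for this convergence \cite[Proposition 3.3.1]{AGS}, and $U$ is narrowly lower semicontinuous. Hence $\A$ has a minimizer with given endpoints whenever its infimum is finite. Two minimizers agree for $\kappa$-a.e.\ $t$ by the strict convexity of $U$, and then for all $t$ because $\kappa$ has full support.

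To discretize, we put $\Delta_i=((i-1)T/n,\,iT/n]\cap(0,T)$ and pick points $t_i\in\Delta_i$, $1\le i\le n$. We set
$$t_0=0,\qquad t_{n+1}=T,\qquad k_i=\kappa(\Delta_i),\qquad w_i=\frac1{t_{i+1}-t_i}.$$
Let $(R_i)$ minimize $\sum_i\frac{w_i}2(R_{i+1}-R_i)^2+\frac1{d\theta}\sum_i k_iR_i^{-d\theta}$ over $(0,\infty)^n$, with $R_0=R_{n+1}=0$. These radii and the numbers $s_i=t_i/T$ satisfy the equations in Theorem \ref{discrete}, with the coefficients of Lemma \ref{chain}. We call $R^n$ the piecewise affine function with $R^n(t_i)=R_i$.

\begin{lem}\label{rad}
Problem \eqref{radius} has a unique distributional solution $R\in C([0,T])$. Moreover $R^n\to R$ locally uniformly in $(0,T)$, however the points $t_i$ are chosen.
\end{lem}

\begin{proof}
If $R$ and $\tilde R$ are positive solutions of the differential equation, then
\begin{equation}\label{odecomp}
R-\tilde R\ \mbox{ is convex on every interval where it is positive.}
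\end{equation}
This gives uniqueness. Next, $(R^n)''=-(R^n)^{-\sigma}\kappa^n$, where $\kappa^n=\sum_i k_i\delta_{t_i}$ converges weakly to $\kappa$. Let $g_n$ solve $-g_n''=\kappa^n$ with zero boundary values. By Green's formula, $g_n$ converges uniformly to a continuous function which is positive in $(0,T)$ and vanishes at $0$ and $T$.

The function $(R^n)^{1+\sigma}$ is convex between the nodes, and its derivative jumps by $-(1+\sigma)k_i$ at $t_i$. Hence $(R^n)^{1+\sigma}\le(1+\sigma)g_n$. In particular $R^n\le M$ for some constant $M$, and then $R^n\ge M^{-\sigma}g_n$. Being concave and bounded, the $R^n$ are precompact for local uniform convergence. By the two bounds, every limit solves \eqref{radius}.
\end{proof}

\begin{teo}\label{main}
Let $d\ge1$ and $q>1$. Let $\mu_0,\mu_T\in W_2(\R^d)$ be concentrated on closed convex sets $K_0,K_T$, possibly unbounded, and put $K_t=(1-t/T)K_0+(t/T)K_T$. Let $\mu$ minimize $\A$ with these endpoints, with $\A(\mu)<\infty$, and let $R$ solve \eqref{radius}. Then, for every $t\in(0,T)$, the measure $\mu_t$ has a density $u_t$ and
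$$u_t(x)\le\B_{R(t)}\big(\dist(x,K_t)\big)\qquad\mbox{for a.e. }x\in\R^d .$$
Moreover, for all $\xi\in\R^d$ and $j\in\N$,
$$\int e^{\xi\cdot x}u_t^{1+j\theta}\,dx\le e^{h_{K_t}(\xi)}\int e^{\xi\cdot x}\B_{R(t)}(|x|)^{1+j\theta}\,dx .$$
\end{teo}

\begin{proof}
Choose $t_i\in\Delta_i$ such that $k_iU(\mu_{t_i})\le\int_{\Delta_i}U(\mu_t)\,d\kappa$. The sum \eqref{J}, computed on the measures $\mu_{t_i}$, is then at most $\A(\mu)$. Truncating these measures, we find compactly supported endpoints, concentrated on $K_0,K_T$ and within distance $1/n$ of $\mu_0,\mu_T$, for which $\min J\le\A(\mu)+1/n$.

Let $\mu^n$ be the curve which passes through the minimizing chain at the times $t_i$ and is a constant speed $W_2$-geodesic in between. Put $\tau_n(t)=t_i$ for $t\in\Delta_i$. Then
$$\frac12\int_0^T|(\mu^n)'|^2\,dt+\int U\big(\mu^n_{\tau_n(t)}\big)\,d\kappa(t)=\min J\le\A(\mu)+\frac1n .$$
Along a subsequence $\mu^n_t\to\nu_t$ narrowly for all $t$, where $\nu$ joins $\mu_0$ to $\mu_T$. The curves $\mu^n$ are uniformly H\"older continuous, so $\mu^n_{\tau_n(t)}\to\nu_t$ as well. Lower semicontinuity and Fatou's lemma give $\A(\nu)\le\A(\mu)$. By uniqueness, $\nu=\mu$.

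By Lemma \ref{chain} and Theorem \ref{discrete},
$$\mu^n_{\tau_n(t)}\le\B_{R^n(\tau_n(t))}\big(\dist(x,K_{\tau_n(t)})\big)\,dx .$$
The function $(t,x)\mapsto\dist(x,K_t)$ is finite and convex, hence continuous on $(0,T)\times\R^d$. By Lemma \ref{rad}, the density on the right converges locally uniformly in $x$, and the pointwise bound follows. The integral bound passes to the limit because its left hand side is narrowly lower semicontinuous, while $t\mapsto h_{K_t}(\xi)$ is either affine or identically $+\infty$ on $(0,T)$.
\end{proof}

\begin{rem}\label{energy}
The same approximation gives the known estimate $U(\mu_t)\le\max\{U(\mu_0),U(\mu_T)\}$ (compare \cite{GS}, \cite{LS}). Indeed, suppose that the right hand side is finite. Lemma \ref{tangent}(ii) with $j=1$, $\lambda=0$, together with \eqref{EL}, gives
$$\sum_\pm c_i^\pm\big(U(\mu_{i\pm1})-U(\mu_i)\big)\ge\int u_i|\nabla u_i^\theta|^2\,dx>0 .$$
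So $U$ has no interior maximum along the chain.
\end{rem}

The next result shows that the bound is the exact envelope of all minimizers. This includes the range $q\ge1+2/d$, in which the curves issuing from Dirac masses have infinite action for $\kappa=dt$.

\begin{teo}\label{sharp}
Assume that $K_0$ and $K_T$ have nonempty interior, and fix $t\in(0,T)$ and $x\in\R^d$. There are minimizers of finite action, with continuous densities and endpoints concentrated on $K_0,K_T$, for which $u_t(x)$ is arbitrarily close to $\B_{R(t)}(\dist(x,K_t))$.
\end{teo}

\begin{proof}
Let $m=\int|y|^2\B_1(|y|)\,dy$. An integration by parts gives $U(\B_r)=\frac{m}{d\theta}r^{-d\theta}$. Given a curve $\nu$, call $\bar y(s)$ the barycenter of $\nu_s$ and $m\,r(s)^2$ its variance. Separating the barycenters and using the triangle inequality with $\delta_0$, we have
$$W_2^2(\nu_s,\nu_{s'})\ge|\bar y(s)-\bar y(s')|^2+m\,|r(s)-r(s')|^2 .$$
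We also have
\begin{equation}\label{variance}
U(\nu_s)\ge\frac m{d\theta}\,r(s)^{-d\theta}.
\end{equation}
To see this, let $w=\B_{r(s)}(|\cdot-\bar y(s)|)$ and write $w^\theta=Q_+$, with $Q$ a quadratic polynomial, radial about $\bar y(s)$. By convexity, $U(\nu_s)-U(w)\ge\int Q_+\,d(\nu_s-w)\ge\int Q\,d(\nu_s-w)=0$. Consequently
$$\A(\nu)\ge\frac12\int_0^T|\bar y'|^2\,ds+m\Big(\frac12\int_0^T(r')^2\,ds+\frac1{d\theta}\int r^{-d\theta}\,d\kappa\Big),$$
with equality for the curves $\B_{r(s)}(|\cdot-\bar y(s)|)$.

Let $R_\ve$ minimize the last bracket among nonnegative $H^1$ functions equal to $\ve>0$ at $0$ and $T$. Comparison with $\max\{R_\ve,\ve\}$ shows that $R_\ve\ge\ve$. So $R_\ve$ solves the differential equation in \eqref{radius}, and $R\le R_\ve\le R+\ve$ by \eqref{odecomp}. If $y_s$ is affine in $s$, the curve $\B_{R_\ve(s)}(|\cdot-y_s|)$ is thus a minimizer of finite action. It remains to choose $y_0,y_T$ in the interiors of $K_0,K_T$ with $|x-y_t|$ close to $\dist(x,K_t)$, and then to take $\ve$ small.
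\end{proof}

\subsection{Geodesics and mean field games}

We return to the weighted length $\int U(\mu_t)^\gamma|\mu'|\,dt$. The endpoints are taken distinct and in $L^q$, so that the minimal length is finite by displacement convexity. Along a curve of finite length, $U$ is bounded away from zero by \eqref{variance}. It is also finite for a.e.\ value of the $W_2$-arclength $s$. The change of variable $dt=ds/(\sqrt2\,U^\gamma)$ therefore yields an absolutely continuous parametrization, on a bounded interval $[0,T]$, with $|\mu'|=\sqrt2\,U(\mu_t)^\gamma$.

\begin{cor}
Let $\gamma>0$, and let $\mu$ minimize the weighted length between two distinct measures of $W_2(\R^d)$ with densities in $L^q$. In the parametrization above, the conclusions of Theorem \ref{main} hold with $\kappa=2\gamma\,U(\mu_t)^{2\gamma-1}dt$. In particular, a geodesic with compactly supported endpoints stays in a compact subset of $\R^d$.
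\end{cor}

\begin{proof}
We have $\frac12|\nu'|^2+U(\nu_t)^{2\gamma}\ge\sqrt2\,U(\nu_t)^\gamma|\nu'|$ for every curve $\nu$, with equality for $\mu$. So $\mu$ minimizes $\int_0^T\big(\frac12|\nu'|^2+U(\nu_t)^{2\gamma}\big)dt$, with a finite value. As $U(\mu_t)$ is bounded away from zero, $\kappa$ is a finite measure. It has full support, and $\A(\mu)<\infty$.

Let $\nu$ be the minimizer of $\A$ for this $\kappa$. By Remark \ref{energy}, $U(\nu_t)\le CU(\mu_t)$. Comparing $\mu$ with $(1-\ve)\mu+\ve\nu$ and using convexity, we get
$$0\le\int_0^T\Big(\frac{|\nu'|^2-|\mu'|^2}2+\frac{\big((1-\ve)U(\mu_t)+\ve U(\nu_t)\big)^{2\gamma}-U(\mu_t)^{2\gamma}}{\ve}\Big)dt .$$
For $\ve\le1/2$ the difference quotient is dominated by a multiple of $U(\mu_t)^{2\gamma}$. Letting $\ve\to0$ we find $\A(\mu)\le\A(\nu)$, so Theorem \ref{main} applies to $\mu$.
\end{proof}

The next problem is the variational form of \eqref{mfg} with the terminal condition $\phi(T)=c\,u_T^\theta$.

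\begin{cor}
Let $c\ge0$, and let $\mu_0\in W_2(\R^d)$ be concentrated on a closed convex set $K$. Suppose that $\mu$ minimizes
$$\int_0^T\Big(\frac12|\mu'|^2+U(\mu_t)\Big)dt+c\,U(\mu_T)$$
among curves starting at $\mu_0$, with a finite value. Then $u_t\le\B_{R(t)}(\dist(\cdot,K))$ for all $t\in(0,T]$, where $R''=-R^{-\sigma}$, $R(0)=0$ and $R'(T)=c\,R(T)^{-\sigma}$.
\end{cor}

\begin{proof}
Extend $\mu$ to $[0,2T]$ by reflection about $T$, and take $\kappa=dt+2c\,\delta_T$. The action of any curve from $\mu_0$ to $\mu_0$ is the sum of the costs of its two halves, so the extended curve is a minimizer. We apply Theorem \ref{main}. The solution of \eqref{radius} is symmetric about $T$ by uniqueness, which gives the condition on $R'(T)$.
\end{proof}

Since the mass in \eqref{bound} is the true one, the upper bound alone determines the asymptotic profile. For $d=1$, convergence to the self-similar profile was studied in \cite{Mun1}.

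\begin{cor}
In Theorem \ref{main}, let $\kappa=dt$ and $K_0=K_T=\{|x|\le\ell\}$. Then
$$\int\big|u_t(x)-\B_{R(t)}(|x|)\big|\,dx\le C(d,q)\,\ell\,\min\{t,T-t\}^{-2/(2+d\theta)} .$$
\end{cor}

\begin{proof}
Both densities have mass $1$ and lie below $\bar u=\B_{R(t)}((|x|-\ell)_+)$. Their $L^1$ distance is therefore at most $\min\{2,\,2(\int\bar u-1)\}$, which in polar coordinates is seen to be at most $C\ell/R(t)$. For $t\le T/2$, \eqref{odecomp} shows that $R$ lies above the solution of \eqref{radius} on $(0,2t)$. By scaling, the value of the latter at $t$ is a positive constant times $t^{2/(2+d\theta)}$. The case $t\ge T/2$ is symmetric.
\end{proof}

\subsection{The porous medium equation}

We use the following result \cite[Theorems 4.0.4 and 11.2.5]{AGS}. Given $\mu_0\in W_2(\R^d)$ and $\tau=t/n$, let $\mu_i$ minimize $U+\frac1{2\tau}W_2^2(\cdot,\mu_{i-1})$ for $1\le i\le n$. As $n\to\infty$, $\mu_n$ converges in $W_2$ to the value at time $t$ of the solution of $\partial_tu=\frac\theta q\Delta u^q$ with initial datum $\mu_0$.

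\begin{teo}\label{pme}
Let $u$ be the solution of $\partial_tu=\Delta u^q$ in $(0,\infty)\times\R^d$ whose initial datum is a nonnegative measure of mass $M>0$, concentrated on a compact convex set $K$. Let $\bar u_M(t,|x|)$ be the Barenblatt solution with initial datum $M\delta_0$. Then
$$u(t,x)\le\bar u_M\big(t,\dist(x,K)\big)\qquad\mbox{for all $t>0$ and a.e. }x .$$
\end{teo}

\begin{proof}
Multiplying $u$ and $t$ by constants, we reduce to $M=1$ and $\partial_tu=\frac\theta q\Delta u^q$. The Barenblatt solution is then $\B_{R(t)}(|x|)$, with $R(t)^{1+\sigma}=(1+\sigma)t$.

We apply Lemma \ref{chain} to each step of the scheme, with a single unknown measure and $w_1=0$. It shows that $\mu_0,\dots,\mu_n$ and $\mu_{n+1}:=\mu_0$ form a chain with $c_i^-=1/\tau$ and $c_i^+=0$. Theorem \ref{discrete}, with $s_i=0$ for $i\le n$, gives $u_n\le\B_{R_n}(\dist(\cdot,K))$, where $R_0=0$ and $R_i^\sigma(R_i-R_{i-1})=\tau$.

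Thus $t=\sum_{i=1}^nR_i^\sigma(R_i-R_{i-1})$ is an upper Riemann sum for $\int_0^{R_n}r^\sigma dr$, with mesh $R_1=\tau^{1/(1+\sigma)}$. It follows that
$$0\le t-\frac{R_n^{1+\sigma}}{1+\sigma}\le R_1R_n^\sigma .$$
Hence $R_n\to R(t)$, and the bound passes to the limit.
\end{proof}

Equality holds at $(t,x)$ when the initial datum is $M\delta_y$, with $y$ the point of $K$ nearest to $x$.

\end{document}
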